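\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Reals{{\mathbb R}}
\newcommand\Tb{{\mathbb T}}
\newcommand\Ic{{\mathcal I}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\qb{{\bar q}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Stable orderings]{Stable orderings of the linear factors of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every polynomial of degree $n$ with supremum norm $1$ on the unit
circle, or on an interval, is a product of $n$ linear factors, scaled and ordered
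so that every product of consecutive factors has norm at most $n^A$, for a
constant $A$ independent of the polynomial and of $n$. Nothing is assumed about
the zeros, and the same result holds on every piecewise analytic set. A power of
$n$ cannot be avoided, whereas the customary Leja ordering can lose an exponential
factor. We apply the theorem to cascade filters, to Richardson iteration and to
Newton interpolation at arbitrary nodes.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial of moderate size can have very large factors. If the zeros of $z^n-1$
are listed by argument, then the product of the first $\lfloor n/2\rfloor$ linear
factors has exponentially large norm on the unit circle $\Tb$, and so does the
product of the others.

This matters whenever a polynomial is applied one factor at a time. Let
$\|\cdot\|_K$ be the supremum norm on a compact set $K\subset\Cpx$. Given an
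ordering $a_1,\ldots,a_n$ of the zeros of $p$, put $p_k=(z-a_1)\cdots(z-a_k)$. A
rounding error made at step $k$ is proportional to the size of $p_k$ and is
afterwards multiplied by $p/p_k$. We therefore call
\begin{equation}\label{eq:amp}
\max_{0\le k\le n}\frac{\|p_k\|_K\,\|p/p_k\|_K}{\|p\|_K}
\end{equation}
the {\em amplification} of the ordering.

\begin{ques}\label{ques:main}
Let $K$ be a circle or an interval. Do the zeros of every polynomial of degree $n$
have an ordering whose amplification is at most a fixed power of $n$?
\end{ques}

This is a quantitative form of an ordering problem that has arisen in several
subjects. For Richardson iteration it goes back to Young~\cite{Y54}. Lebedev and
Finogenov~\cite{LF71} found stable orderings for Chebyshev polynomials, and Fischer
and Reichel~\cite{FR89} treated Fej\'er points by means of the van der Corput
sequence. These results rely on the very regular position of the zeros. For other
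polynomials one commonly uses the greedy Leja ordering; see~\cite{R91}
and~\cite{CR03}. In signal processing, $K=\Tb$ and the task is to order the sections
of a cascade filter, for which Chan and Rabiner~\cite{CR73} gave a heuristic
supported by experiments. In lattice field theory, $K$ is an interval and the zeros
are complex. There Montvay~\cite{M98} proposed another greedy rule, and Bunk, Elser,
Frezzotti and Jansen~\cite{BEFJ99} compared several rules numerically on one family
of polynomials, expecting good orderings to exist more generally. We know of no
earlier result that answers Question~\ref{ques:main} for arbitrary polynomials, or
even for those whose zeros all lie on $K$.

We will answer it positively, for the following class of sets.

\begin{defi}
An {\em analytic arc} is the image of a compact interval under an injective map
that is real--analytic near the interval and has nonvanishing derivative. A set is
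{\em piecewise analytic} if it is a finite union of analytic arcs, any two of which
meet only at common endpoints and leave such a point in different directions.
\end{defi}

Circles, ellipses, polygons and finite unions of intervals are examples. By the
maximum principle, statements about norms also apply to the regions bounded by such
sets.

Our main result (Theorem~\ref{thm:main}) says that for piecewise analytic $K$ there
is a constant $A$ such that every $p$ of degree $n\ge2$ with $\|p\|_K=1$ has a
factorization $p=\ell_1\cdots\ell_n$ into linear factors with
\[
\|\ell_{k+1}\cdots\ell_l\|_K\le n^A\qquad(0\le k<l\le n).
\]
In particular, the amplification is at most $n^{2A}$. We also observe
(Proposition~\ref{prop:lower}) that on a circle or an interval an amplification of
$n$ can be unavoidable, and that the amplification of the Leja ordering can be
exponential. So, for the best ordering of the worst polynomial, the logarithm
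of~\eqref{eq:amp} has exact order $\log n$. The value of $A$ given by the proof is
very large, and we make no attempt to find the best one.

After taking logarithms, this is a rearrangement problem of Steinitz type for the
$n$ functions $\log|z-a|$, with an allowed error of $O(\log n)$. The closest result
we know in function theory is that of Yulmukhametov~\cite{Yu99}, who splits an entire
function into two factors whose logarithmic moduli differ by a logarithmic term,
outside an exceptional set. Repeated halving would incur such an error $\log n$
times. Instead, we arrange the zeros in a tree with $O(\log n)$ scales and aim at a
bounded error per scale. The difficulty comes from clusters of zeros that dominate
their surroundings over many scales. To handle them we use the fact that only upper
bounds are required, so that the kernel may be truncated wherever $|p|$ is small.
The scales at which this fails are controlled by the central index of the potential
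of the distant zeros.

Section~\ref{sec:bal} contains the combinatorial lemmas, and
Section~\ref{sec:main} the proof of the main theorem. In
Section~\ref{sec:casc} we apply it to real filters and to rounding errors. In
Section~\ref{sec:newton} we apply it to Newton interpolation and pose a further
question.

\section{Balanced orderings}\label{sec:bal}

In this section $C$ denotes an absolute constant. The first lemma is of the kind
proved by Banaszczyk~\cite{B90} for nuclear spaces. We give a direct proof, in which
the passage from signs to orderings is due to Chobanyan~\cite{C94}.

\begin{lemma}\label{lem:moments}
Any points $w_1,\ldots,w_m$ of the closed unit disc can be reordered so that
\[
\bigg|\sum_{i\le t}w_i^k-\frac tm\sum_{i\le m}w_i^k\bigg|\le7\cdot2^{12k}
\qquad(0\le t\le m,\ k\ge1).
\]
\end{lemma}
\begin{proof}
For a real sequence $v=(v(q))_{q\ge1}$ put $\|v\|=\sup_q64^{-q}|v(q)|$. Let
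$v_1,\ldots,v_m$ have all coordinates in $[-1,1]$. We first find signs $\eps_i$ such
that $\|\sum_{i\le t}\eps_iv_i\|\le3$ for all $t$.

A {\em packet} is a set of indices carrying signs. Its value is the corresponding
signed sum of the $v_i$, and its date is its largest index. The packets of stage $0$
are the singletons. The value $v$ of a packet of stage $s$ will satisfy
\[
|v(q)|\le b_s(q):=2^s8^{-\max(0,s-3q)}.
\]
For each $q\le s/3$, divide $[-b_s(q),b_s(q)]$ into eight equal parts. This sorts the
packets of stage $s$ into at most $2^s$ classes. List each class by date, and pair
the first packet with the second, the third with the fourth, and so on. The union of
a pair, with the signs of one member reversed, is a packet of stage $s+1$, and it
obeys the required bound. Unpaired packets are retired. Eventually every index $i$
lies in a retired packet, which gives it a sign $\eps_i$.

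Let $Y_s(t)$ be the sum of $\eps_iv_i$ over the packets of stage $s$ with date at
most $t$. Up to signs, $Y_s(t)-Y_{s+1}(t)$ is a sum of values of packets of stage $s$,
at most one from each class. So the $q$th coordinate of $Y_0(t)$ has modulus at most
$\sum_s2^sb_s(q)\le3\cdot64^q$, as claimed.

Now suppose $\sum v_i=0$. Choose an ordering that minimizes the largest norm $M$ of
a partial sum, and choose signs for it as above. List the terms with sign $+$ in
order, followed by those with sign $-$ in reverse order. The new partial sums have
the form $\pm\frac12\sum_{i\le t}(1\pm\eps_i)v_i$. Hence $M\le(M+3)/2$, that is,
$M\le3$. Apply this with $v_i(2k-1)$ and $v_i(2k)$ the real and imaginary parts of
$\frac12(w_i^k-\frac1m\sum_lw_l^k)$.
\end{proof}

The next lemma is a form of two--way rounding; compare Knuth~\cite{K95}.

\begin{lemma}\label{lem:round}
Given $\theta_1,\ldots,\theta_m\in[0,1]$ and two partitions of $\{1,\ldots,m\}$,
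there are $y_i\in\{0,1\}$ such that $|\sum_{i\in B,\,i\le t}(y_i-\theta_i)|<1$ for
every $t$ and every block $B$ of either partition.
\end{lemma}
\begin{proof}
The sets $B\cap[1,t]$ form the union of two laminar families, so their incidence
matrix is totally unimodular~\cite[Theorem~41.11]{S03}. Consider the
$y\in[0,1]^m$ whose sum over each of these sets lies between the floor and the
ceiling of the sum of $\theta$. They form a nonempty polytope with integer vertices.
\end{proof}

Consider a finite alphabet whose letters $R$ have multiplicities $m_R\ge1$, with sum
$m$. A {\em word} is a sequence of length $m$ in which each $R$ occurs $m_R$ times.
Its {\em error} $e_R(t)$ is the number of occurrences of $R$ in the first $t$ places,
minus $tm_R/m$. Note that $\sum_Re_R(t)=0$. Words with bounded errors are well
known; see Tijdeman~\cite{T80}. We need the errors to cancel as well.

\begin{lemma}\label{lem:word}
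Suppose the letters have positions $s_R$ in a real interval of length $\ell$. There
is a word such that, for all $R$, $t$ and $s\in\Reals$,
\[
|e_R(t)|\le9,\qquad\bigg|\sum_Re_R(t)\min(s_R,s)\bigg|\le C\ell.
\]
\end{lemma}
\begin{proof}
We may assume that the interval is $[0,1]$. List the letters by position. A {\em run}
$I$ is a set of consecutive letters, $m_I$ is its total multiplicity, and its span is
the diameter of its set of positions. Starting with the whole alphabet, we form
partitions $\Ic_0,\Ic_1,\ldots$ into runs, cutting each run at most once per step.
The steps come in rounds of three. First we cut each run at the midpoint of its
positions. Then we cut each resulting run just before, and then just after, a median
letter with respect to multiplicity. Trivial cuts are omitted. After a round, each run
has at most half the span of its ancestor at the start of the round, and it either is
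a single letter or has at most half the multiplicity. In particular, the process
ends with single letters.

We assign the $m$ places of the word to the runs of $\Ic_g$, inductively, giving
$m_I$ places to $I$. Put $\rho=2^{-\lfloor g/3\rfloor}$ and
$H=2^{1+\lfloor g/9\rfloor}$. Suppose $I\in\Ic_g$ is cut into a left part $I'$ and a
right part $I''$. Let $w_I\in[0,\rho]$ be the difference of their mean positions, all
means being weighted by multiplicity. Then $\sum_Iw_I\le1$. Round $w_I$ up to a number
$w_I^*$ of the form $\rho(1-1/H)^k$, $k\ge0$, with $w_I^*=0$ if $w_I=0$. Thus
$0\le w_I^*-w_I\le2w_I/H$. The {\em type} of $I$ is the pair $(\alpha_I,w_I^*)$, where
$\alpha_I=\lfloor H\min_{R\in I}s_R\rfloor$.

Apply Lemma~\ref{lem:round} to the places of the runs being cut, with
$\theta=m_{I''}/m_I$ on the places of $I$, and with the partitions by run and by type.
Give a place of $I$ to $I''$ if $y=1$, and to $I'$ otherwise. Then $I''$ receives
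exactly $m_{I''}$ places. Let $\Delta_I(t)$ be the sum of $y-\theta$ over the places
of $I$ up to $t$. We have $|\Delta_I(t)|<1$, and the same bound holds for the sum of
$\Delta_I(t)$ over each type. With the obvious notation for errors of runs,
\begin{equation}\label{eq:split}
e_{I'}=\frac{m_{I'}}{m_I}e_I-\Delta_I,\qquad e_{I''}=\frac{m_{I''}}{m_I}e_I+\Delta_I.
\end{equation}
So $|e_R|\le\sum m_R/m_I$, summed over the runs $I\ni R$ that get cut. Grouping these
by rounds, from the last one backwards, gives
$|e_R|\le3(1+1+\frac12+\frac14+\cdots)=9$.

Let $\phi_I$ be the mean of $\min(s_R,s)$ over $I$. By~\eqref{eq:split},
\[
\sum_Re_R\min(s_R,s)=\sum_I\Delta_I\,(\phi_{I''}-\phi_{I'}).
\]
Consider the runs cut at step $g$. If $(\alpha_I+1)/H+\rho\le s$, then
$\phi_{I''}-\phi_{I'}=w_I$. These runs make up whole types. Replacing $w_I$ by
$w_I^*$, we see that they contribute at most $2/H+(H+1)H\rho$ in modulus. Runs with
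all positions $\ge s$ contribute nothing. The others have their positions in
$[s-\rho-1/H,s+\rho]$, and they contribute at most the sum of their spans, hence at
most $2\rho+1/H$. The total for step $g$ is at most $C2^{-g/9}$, which is summable.
\end{proof}

\begin{remark}\label{rem:rotate}
Suppose a finite real sequence has sum zero and partial sums bounded by $\omega$. The
partial sums of its cyclic rotations are then bounded by $2\omega$, as is also used
in~\cite{DFS14}. For a uniformly random rotation, each partial sum has mean zero.
\end{remark}

\section{Partial products}\label{sec:main}

Let $K$ be piecewise analytic. From now on, constants depend only on $K$. We write
$\lg=\log_4$ and $r_j=4^{-j}$. After a dilation and a subdivision, the arcs that make
up $K$ have lengths in $[1,3]$. We call them {\em basic arcs}, and $\gamma$ always
denotes the arc length parametrization of one of them. There is $D\ge1$ with the
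following properties.
\begin{enumerate}[({K}1)]
\item The part of $K$ in a disc of radius $r$ has length at most $Dr$.
\item If $x=\gamma(t)$, $x'\in K$, and $D|x-x'|$ is less than the distance along
$\gamma$ from $x$ to either end, then $x'=\gamma(t')$ with $|t-t'|\le D|x-x'|$.
\item For $0<\delta\le1$, every point of $\Cpx$ is within $\delta$ of a point whose
distance to $K$ is at least $\delta/D$.
\item If $\deg P\le n$ and $\dist(z,K)\le1/(Dn^2)$, then $|P(z)|\le2\|P\|_K$.
\end{enumerate}
The first three hold because the arcs are smooth and meet at nonzero angles. The last
is the Bernstein--Walsh inequality, combined with the standard bound
$C\sqrt{\dist(z,\Gamma)}$ for the Green function of the complement of an arc $\Gamma$.

Through Proposition~\ref{prop:pot}, we fix a multiset $Z$ of $n$ points, called
zeros, and an integer $L\ge1$ such that
\[
n\le4^L,\qquad d(a):=\dist(a,K)>r_L\quad(a\in Z).
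\]
Choose a nearest point $\pi(a)\in K$ for each zero. Then $|x-a|\ge\frac12|x-\pi(a)|$
for $x\in K$. With $\Lambda=2^{13}(1+\max_K|x|)$, put
\[
g_x(a)=\begin{cases}-\lg|x-a|,&|a|\le\Lambda,\\-\lg|1-x/a|,&|a|>\Lambda,\end{cases}
\qquad V=\min_{x\in K}\sum_{a\in Z}g_x(a).
\]
Analyticity enters through the existence of $\eps\in(0,\frac14]$ with the following
property.
\begin{enumerate}[({K}1)]
\setcounter{enumi}{4}
\item If $x=\gamma(t)$, $0<r\le1$ and $|x-a|\ge r/2$, then
$\zeta\mapsto g_{\gamma(t+\zeta)}(a)-g_x(a)$ extends holomorphically to
$|\zeta|\le\eps r$, with modulus at most $1$.
\end{enumerate}
Indeed, the extension is $-\frac12\big(\psi(\zeta)+\overline{\psi(\bar\zeta)}\big)$,
where $\psi(\zeta)=\lg\frac{\gamma(t+\zeta)-a}{x-a}$.

We partition $K$ into {\em cells} of generation $j=0,1,\ldots$, which are arcs with
lengths in $[r_j,3r_j]$. Each shared endpoint is allotted to one cell. The cells of
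generation $0$ are the basic arcs. To subdivide a cell of generation $j$, we cut it
into at most six equal arcs with length in $[\frac43r_{j+1},2r_{j+1}]$, and then move
each interior division point by at most $r_{j+1}/6$, as specified in the next lemma.
For a cell $I$ of generation $j$, let
\[
Z(I)=\{a\in Z:\pi(a)\in I,\ d(a)\le r_j\},\qquad m(I)=\#Z(I).
\]
Identifying $I$ with its parameter interval, let $\nu_q(E)$ be the number of zeros
with $\pi(a)\in E\cap I$ and $d(a)\le r_q$.

\begin{lemma}\label{lem:cuts}
There is a constant $w_0$, with $4^{w_0}\ge64D$, such that the division points $\xi$
of a cell $I$ of generation $j$ can be chosen to have the following property. Let
$w\ge w_0$, $j<q\le j+w^2$ and $W=[\xi-8Dr_{q+w},\xi+8Dr_{q+w}]$. If
$\nu_q(W)\ge\nu_q(J\setminus W)$, where $J$ is $[\xi,\xi+r_q/2]$ or
$[\xi-r_q/2,\xi]$, then $\nu_q(W)\le2^{-w^2}m(I)$.
\end{lemma}
\begin{proof}
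Fix $q$, $w$ and the first choice of $J$; the second is symmetric. Suppose
$\xi_1<\cdots<\xi_k$ violate the implication, lie in an interval of length $r_q/4$,
and have disjoint windows $W_1,\ldots,W_k$. Then
$\nu_q(W_l)\ge\sum_{l'>l}\nu_q(W_{l'})$ for each $l$, so
\[
m(I)\ge2^{k-1}\nu_q(W_k)>2^{k-1-w^2}m(I).
\]
Hence $k\le w^2$. Taking a maximal such family shows that the violating points in that
interval have outer measure at most $32Dw^2r_{q+w}$. Now $I$ is covered by
$12r_j/r_q$ such intervals. Summing over $J$, $q$ and $w$, all violating points have
outer measure at most $768Dr_j\sum_{w\ge w_0}w^44^{-w}$. For large $w_0$ this is less
than the length $r_{j+1}/3$ available to each division point.
\end{proof}

Next we organize the zeros into a tree. For a cell $I$ of generation $j$, split the
zeros of $Z(I)$ with $d(a)>r_{j+1}$ into at most $C$ nonempty sets, each lying within
$2^{-13}r_{j+1}$ of one of its members. These are the {\em leaves} attached to $I$.
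Split the zeros with $d(a)>1$ and $|a|\le\Lambda$ in the same way, with radius
$2^{-13}$, and let those with $|a|>\Lambda$, if any, form one more leaf. These are the
{\em outer leaves}. For a leaf $R$, put $Z(R)=R$ and $m(R)=\#R$. The {\em children}
of a cell are its leaves and its subcells of the next generation having $m>0$.

Certain cells will be called {\em nodes}, starting with the cells of generation $0$
having $m>0$. If $Q$ is a node of generation $q$, then the cells $H\subseteq Q$ with
$m(H)>m(Q)/2$ form a {\em chain}
\[
Q=H_q\supset H_{q+1}\supset\cdots\supset H_\qb,\qquad\qb<L,
\]
indexed by generation. The {\em successors} of $Q$ are the children $R$ of these
cells that are not in the chain, and the {\em position} $s_R$ is the generation of
the parent of $R$. There are at most $C$ successors in each position, and the sets
$Z(R)$ partition $Z(Q)$. Successors that are cells are declared to be nodes; they
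satisfy $m(R)\le m(Q)/2$. Every cell with $m>0$ lies in exactly one chain. Finally,
we add a {\em root}, whose successors are the nodes of generation $0$ and the outer
leaves, and we regard the zeros in a leaf as its successors.

A cell $I$ of generation $j$ is {\em near} $x\in K$ if $\dist(x,I)\le r_j$. The parent
of a near cell is near. By (K1), at most $C$ cells of each generation are near $x$,
and
\begin{equation}\label{eq:squares}
\sum_{I\text{ of generation }j}\bigg(\frac{r_j}{r_j+\dist(x,I)}\bigg)^2\le C.
\end{equation}
Let $\lambda_x(a)$ be the last generation of a cell $I$ near $x$ with $a\in Z(I)$, or
$-1$ if there is none. For $j\ge0$,
\begin{equation}\label{eq:lambda}
|x-a|\le5r_j\ \text{ if }\lambda_x(a)\ge j,\qquad
|x-a|>r_j/2\ \text{ if }\lambda_x(a)<j.
\end{equation}
Define the truncated kernel
\[
f_{x,j}(a)=\begin{cases}j-2,&\lambda_x(a)\ge j,\\ g_x(a),&\lambda_x(a)<j.\end{cases}
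\]
By~\eqref{eq:lambda},
\begin{equation}\label{eq:f}
f_{x,j}\le g_x,\qquad|f_{x,j}-\min(\lambda_x,j)|\le C.
\end{equation}
We say that $(x,j)$ is {\em safe} if $\sum_af_{x,j}(a)\ge V$. Since $f_{x,L}=g_x$,
there is a least $j\ge0$ for which $(x,j)$ is safe. We call it $j(x)$.

\begin{defi}\label{def:mark}
For a node $Q$, let $b$ be the last generation such that $H_b$ and $Q$ have a common
endpoint. Put $b'=b+c_0$, where the integer constant $c_0$ is fixed in the next lemma.
An integer $\mu$ with $b'<\mu<\qb$ is a {\em mark} of $Q$ if there is $x'\in K$ such
that $H_\mu$ is near $x'$, $H_{\mu+1}$ is not, and $(x',\mu)$ is not safe. We write
$\kappa(u)$ for the number of marks greater than $u$.
\end{defi}

The marks will be paid for by the decrease of the following quantities. For
$x=\gamma(t)\in K$ and $j\ge0$, let
\begin{gather*}
N_j=1+\#\{a:\lambda_x(a)\ge j\},\qquad
F_j(\zeta)=\sum_{\lambda_x(a)<j}\big(g_{\gamma(t+\zeta)}(a)-g_x(a)\big),\\
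B_j=N_j+\max_{|\zeta|\le\eps r_j}|F_j(\zeta)|.
\end{gather*}
The difference $F_{j+1}-F_j$ has $N_j-N_{j+1}$ terms. So (K5)
and~\eqref{eq:lambda} give
\begin{equation}\label{eq:B}
n+1\ge B_0\ge B_1\ge\cdots\ge1.
\end{equation}

\begin{lemma}\label{lem:marks}
For a suitable $c_0$ the following holds. If $Q$ is a node, $b'<i\le\qb$, and $H_i$
is near $x$, then
\[
\sum_{u=b'}^{i-1}\kappa(u)\le C+C\lg(B_q/B_i).
\]
\end{lemma}
\begin{proof}
We may assume there is a mark; let $\mu^*$ be the largest. Put $m=m(Q)$ and let
$y=\gamma(t_0)$ be the midpoint of $H_\qb$. Its distance along the arc to the ends of
$Q$ is at least $r_{b+1}$. By (K2),
\begin{equation}\label{eq:outside}
|y-a|\ge r_{b+1}/(2D)\qquad(a\notin Z(Q)).
\end{equation}
By (K5), there is an expansion with real coefficients
\[
h(t):=\sum_{a\notin Z(Q)}g_{\gamma(t_0+t)}(a)=\sum_{k\ge0}\alpha_kt^k
\qquad(|t|<\eps r_{b+1}/D).
\]
The constants introduced below do not depend on $c_0$, and all radii used are at most
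$Cr_{b'}$. We take $c_0$ so large that these radii are less than
$\eps r_{b+1}/(20D)$.

As in Wiman--Valiron theory, consider the maximal term
$M(r)=\max_{k\ge1}|\alpha_k|r^k$ and the central index $\chi(r)$, the largest $k$ at
which the maximum is attained. (By~\eqref{eq:notflat} below, $h$ is not constant.)
Then $\chi\ge1$ is nondecreasing, and
\begin{equation}\label{eq:M}
M(4r)\ge4^{\chi(r)}M(r),\qquad|h(t)-\alpha_0|\le M(2r)\quad(|t|\le r).
\end{equation}

{\em Consequences of a mark.}
Let $\mu$ and $x'$ be as in Definition~\ref{def:mark}. Then
$r_{\mu+1}<|x'-y|\le4r_\mu$, so $x'=\gamma(t_0+t)$ with
$r_{\mu+1}\le|t|\le4Dr_\mu$. Put
\[
\Phi(\tau)=-\sum_{a\in Z(Q)}\lg\max(\tau,|y-a|).
\]
Outside $Z(Q)$ we have $f_{x',\mu}=g_{x'}$, by~\eqref{eq:lambda}
and~\eqref{eq:outside}. On $Z(Q)$ we have
$f_{x',\mu}(a)\ge-\lg\max(r_\mu,|y-a|)-2$. As $(x',\mu)$ is not safe,
\[
V>h(t)+\Phi(r_\mu)-2m.
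\]
Let $J\subseteq[-4\tau,4\tau]$ be an interval of length at least $\tau/4$. For
$a\in Z(Q)$, the mean of $g_{\gamma(t_0+\cdot)}(a)$ over $J$ is at most
$-\lg\max(\tau,|y-a|)+C$. This is immediate if $|y-a|\ge8\tau$, and otherwise it
follows from (K1). Hence $V\le\max_Jh+\Phi(\tau)+Cm$, and therefore
\begin{equation}\label{eq:compare}
h(t)-\max_Jh\le\Phi(\tau)-\Phi(r_\mu)+C_1m.
\end{equation}

Fix an integer $T\ge2C_1+4$ with $4^T\ge4D$, and take $\tau=r_{\mu-T}$ and
$J=[0,\tau]$. The zeros of $Z(H_\qb)$ number more than $m/2$ and lie within $r_\mu$
of $y$. So the right side of~\eqref{eq:compare} is at most $-Tm/2+C_1m\le-2m$.
By~\eqref{eq:M},
\begin{equation}\label{eq:notflat}
M(r_{\mu-T-1})\ge m.
\end{equation}
Taking instead $\tau=|t|$, we get
\begin{equation}\label{eq:critical}
h(t)-\max_Jh\le C_2m
\end{equation}
both for the interval $J$ between $t/4$ and $t/2$ and for that between $2t$ and $4t$.

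{\em Counting marks.}
Suppose $\chi$ has the constant value $k$ on $[|t|/64,64|t|]$. For
$|t|/4\le|t'|\le4|t|$ and $l\ge1$, we then have
$|\alpha_lt'^l|\le16^{-|l-k|}|\alpha_kt'^k|$, so
\[
|h(t')-\alpha_0-\alpha_kt'^k|\le\tfrac2{15}|\alpha_kt'^k|.
\]
Use the first interval in~\eqref{eq:critical} if $\alpha_kt^k>0$ and the second one
otherwise. In either case the left side is at least $M(|t|)/4$, so
$M(r_{\mu+1})\le4C_2m$. By~\eqref{eq:M}, and~\eqref{eq:notflat} for $\mu^*$, this
forces $\mu\ge\mu^*-C$.

Fix an integer $c_1>T$ with $4^{c_1}\ge256D/\eps$. We have shown that, for all but
$C$ marks $\mu$, the function $\chi$ has a jump in $[r_{\mu+4},r_{\mu-c_1}]$. These
intervals have bounded overlap, so $\kappa(u)\le C\chi(r_{u-c_1})$ for $u\ge b'$.
Also $\kappa(u)=0$ for $u\ge\mu^*$. Using~\eqref{eq:M} and telescoping gives
\begin{equation}\label{eq:tele}
\sum_{u=b'}^{i-1}\kappa(u)\le C\lg\frac{M(r_{u_1})}{M(r_{u_2})},
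\end{equation}
where $u_1=b'-c_1-1$ and $u_2=\min(i,\mu^*)-c_1-1$. By~\eqref{eq:notflat},
$M(r_{u_2})\ge m$.

{\em Comparison with $B_j$.}
Write $x=\gamma(t_0+t_x)$, with $|t_x|\le4Dr_i$, and let $u_1-c_1\le j\le i-c_1$.
Then $j\ge q$ and $|t_x|\le\eps r_j/2$. The zeros with $\lambda_x\ge j$ include
$Z(H_j)$ and, by~\eqref{eq:outside}, lie in $Z(Q)$. So $m/2\le N_j\le2m$, and by (K5)
\[
|F_j(\zeta)-(h(t_x+\zeta)-h(t_x))|\le m\qquad(|\zeta|\le\eps r_j).
\]
The disc of radius $\eps r_j$ about $t_x$ contains the disc of radius $r_{j+c_1}$
about $0$ and lies in the one of radius $r_j/2$. Cauchy's estimates
and~\eqref{eq:M} yield
\[
M(r_{j+c_1})\le B_j+m\le3B_j,\qquad B_j\le2M(r_j)+3m.
\]
Take $j=u_1-c_1$ in the first inequality and $j=u_2$ in the second.
By~\eqref{eq:B}, $M(r_{u_1})\le3B_q$ and $B_i\le5M(r_{u_2})$. Now
apply~\eqref{eq:tele}.
\end{proof}

We now choose a word in the successors of each vertex of the tree, giving $R$ the
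multiplicity $m(R)$, and an individual zero the multiplicity $1$. For the root, take
any word with errors at most $9$. For a leaf, use Lemma~\ref{lem:moments} after
rescaling its disc to the unit disc; for the leaf $|a|>\Lambda$, use $w=\Lambda/a$.

For a node $Q$, cut $\{q,\ldots,\qb\}$ into segments just before $b'$ (if
$b'\le\qb$) and just before each mark. Group the successors by the segment containing
their position, discarding empty groups. By Lemma~\ref{lem:word}, choose an outer
word in the groups $G$, with errors at most $9$. Choose an inner word for each group
by the same lemma, with the positions $s_R$, and substitute it for the occurrences of
$G$. If $G$ occurs $t_G$ times in the first $t$ places, the resulting errors are
\begin{equation}\label{eq:inout}
e_R(t)=e_R^{\rm in}(t_G)+\frac{m(R)}{m_G}\,e_G^{\rm out}(t)\qquad(R\in G).
\end{equation}
In particular $|e_R(t)|\le18$. For $q\le i\le\qb$, put
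\[
\Omega(i)=\max_t\bigg|\sum_Re_R(t)\min(s_R,i)\bigg|.
\]

\begin{lemma}\label{lem:Omega}
\begin{enumerate}[(i)]
\item $\Omega(i)\le C(i-q)^2$.
\item If $i\le b'$, then $\Omega(i)\le C(b'-q)$.
\item If $i>b'$, and $i$ is a mark or $i=\qb$, then
$\Omega(i)\le C(i-q)+C\sum_{u=b'}^{i-1}\kappa(u)$. For other $i>b'$, the same holds
with $CL$ added to the right side.
\end{enumerate}
\end{lemma}
\begin{proof}
We may subtract any constant from $\min(s,i)$. The function $\min(s,i)-i$ has modulus
at most $i-q$ and is nonzero for at most $C(i-q)$ successors, which gives~(i). If
$i\le b'$, it vanishes on all segments but the first. So~(ii) follows
from~\eqref{eq:inout} and Lemma~\ref{lem:word}.

For~(iii), use $\min(s,i)-b'$. Its modulus is at most $i-q$ on the first and last
segments, and at most $\min(\mu,i)-b'$ on the segment ending just before a mark $\mu$.
Since
\[
\sum_\mu(\min(\mu,i)-b')=\sum_{u=b'}^{i-1}\kappa(u),
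\]
this accounts for the outer errors. The inner errors of a group contribute at most
$C$ times the length of its segment. Segments in $[q,i]$ thus contribute at most
$C(i-q)$ in all, and segments in $[i,\qb]$ contribute nothing. There is at most one
other segment, and there is none if $i$ is a mark or $i=\qb$.
\end{proof}

Fix $x\in K$ and let $f=f_{x,j(x)}$. Write $f_R$ for the mean of $f$ over the zeros
belonging to a vertex $R$. When $Q$ is the root, a node or a leaf, put
\[
\omega_Q=\max_t\bigg|\sum_Re_R(t)f_R\bigg|,
\]
the sum being over the successors of $Q$.

\begin{lemma}\label{lem:omega}
The sum of $\omega_Q$ over the root and the nodes near $x$ is at most $CL$. The sum
of $\omega_Q^2$ over the other nodes and the leaves is at most $CL$.
\end{lemma}
\begin{proof}
We start with the second assertion. On a leaf, or on $Z(Q)$ for a node not near $x$,
the function $\lambda_x$ is constant. So $f$ is either constant there, giving
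$\omega_Q=0$, or equal to $g_x$. For a leaf with center $a_0$ attached to a cell $I$
of generation $j$, expand $\log|x-a|$ in powers of $(a-a_0)/(x-a_0)$. Since
$|x-a_0|>r_{j+1}$, Lemma~\ref{lem:moments} gives
\[
\omega_Q\le7\sum_{k\ge1}\bigg(\frac{r_{j+1}}{2|x-a_0|}\bigg)^k
\le\frac{Cr_j}{r_j+\dist(x,I)}.
\]
Similarly $\omega_Q\le C$ for the outer leaves. For a node $Q$ not near $x$, choose
$a_0\in Z(H_\qb)$. The zeros of a successor $R$ are within $5r_{s_R}$ of $a_0$, so
\begin{equation}\label{eq:lip}
|f_R-f(a_0)|\le Cr_{s_R}/\dist(x,Q).
\end{equation}
Hence $\omega_Q\le Cr_q/\dist(x,Q)$. The second assertion follows
from~\eqref{eq:squares}.

For the root, $\omega_Q\le CL$, because it has at most $C$ successors and
$|f|\le CL$. A near node with $q\ge j(x)$ has $\omega_Q=0$. So consider only near
nodes $Q$ with $q<j(x)$. For each of them, let $i$ be the largest integer
$\le\min(\qb,j(x))$ such that $H_i$ is near $x$. Since the chains are disjoint,
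\begin{equation}\label{eq:overlap}
\text{each integer lies in at most $C$ of the intervals $[q,i]$.}
\end{equation}
For a node $R$, let $\eta_R=\sum m(I)/m(R)$, summed over the cells $I\subseteq R$
near $x$. For a leaf, let $\eta_R=0$. If $R$ is a successor of $Q$ with $s_R\le i$,
then $\lambda_x\ge s_R$ on $Z(R)$, and $\eta_R$ is the mean of $\lambda_x-s_R$ there.
By~\eqref{eq:f}, $|f_R-s_R|\le C+\eta_R$. If $i<\qb$, then either $i=j(x)$ and $f$ is
constant on $Z(H_{i+1})$, or $H_{i+1}$ is not near $x$. In both cases, arguing as
for~\eqref{eq:lip},
\[
|f(a_0)-i|\le C,\qquad|f_R-f(a_0)|\le C4^{i-s_R}\quad(s_R>i).
\]
The errors are bounded and sum to zero, so we conclude that
\[
\omega_Q\le\Omega(i)+C(i-q+1)+C\sum_R\eta_R.
\]
The middle terms sum to at most $CL$, by~\eqref{eq:overlap}. So do the last ones:
there are at most $CL$ near cells $I$ with $m(I)>0$, and for each of them the sum of
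$m(I)/m(R)$ over the nodes $R\supseteq I$ is at most $2$. It remains to sum the terms
$\Omega(i)$.

{\em Nodes with $i>b'$.} If $i<\min(\qb,j(x))$, then $x$ itself shows that $i$ is a
mark. So the extra term $CL$ in Lemma~\ref{lem:Omega}(iii) is needed only when
$i=j(x)$, which happens for at most $C$ nodes. By Lemma~\ref{lem:marks},
\eqref{eq:B} and~\eqref{eq:overlap}, the total is at most $CL+C\lg B_0\le CL$.

{\em Nodes with $b\le i\le b'$.} Here $\Omega(i)\le C(i-q+1)$ by
Lemma~\ref{lem:Omega}(ii), and we use~\eqref{eq:overlap}.

{\em Nodes with $i<b$.} Let $\xi$ be the common endpoint of $Q$ and $H_b$. A given
$\xi$ occurs for at most one such node on each side of it. Indeed, a smaller one on
the same side is not in the chain of $Q$, so it lies in $H_b$. Then $H_b$ is near $x$
and $b<j(x)$, contrary to $i<b$. The nodes for which $\xi$ is an end of a basic arc
therefore contribute at most $CL$, by Lemma~\ref{lem:Omega}(ii). For the others, $\xi$
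is a division point of a cell $I\supset Q$ of some generation $j<q$. With $w=i-q$, we
claim that
\begin{equation}\label{eq:w}
w^2\le C+(q-j)+\log_2(N_j/N_i).
\end{equation}
We may assume $w\ge w_0$ and $w^2\ge q-j$. Take $W$ as in Lemma~\ref{lem:cuts}, and
$J$ on the side of $Q$. Then $H_i\subseteq W$ and
$J\setminus W\subseteq Q\setminus H_i$, so
\[
\nu_q(W)\ge m(H_i)>m(Q)/2>\nu_q(J\setminus W).
\]
Thus $\nu_q(W)\le2^{-w^2}m(I)\le2^{-w^2}N_j$. On the other hand, if
$\lambda_x(a)\ge i$, then $d(a)\le r_i$ and $\pi(a)$ is within $8r_i$ of the point
$\xi$. By (K2), $a$ is counted in $\nu_q(W)$. So $N_i\le1+\nu_q(W)\le2\nu_q(W)$,
proving~\eqref{eq:w}.

For $j<u\le i$, the point $\xi$ is an endpoint of a near cell of generation $u$.
Hence each integer lies in at most $C$ of the intervals $(j,i]$. Since $N_u$ is
nonincreasing, the right sides of~\eqref{eq:w} sum to at most
$CL+C\log_2N_0\le CL$. Lemma~\ref{lem:Omega}(i) finishes the proof.
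\end{proof}

\begin{prop}\label{prop:pot}
There is an ordering $a_1,\ldots,a_n$ of $Z$ such that
\[
\sum_{k<i\le l}g_x(a_i)\ge\frac{l-k}nV-CL\qquad(x\in K,\ 0\le k<l\le n).
\]
\end{prop}
\begin{proof}
Rotate the words of all vertices independently and uniformly at random. Order the
zeros of each vertex recursively: read its rotated word, and at the $t$th occurrence
of $R$ take the $t$th zero of $R$. At the root this gives a random ordering of $Z$,
whose definition does not involve $x$.

Fix $x$ and $k$, and let $f=f_{x,j(x)}$. Let $t_Q$ be the number of zeros of $Q$ among
$a_1,\ldots,a_k$. By telescoping over the root, the nodes and the leaves,
\[
\sum_{i\le k}f(a_i)-\frac kn\sum_{a\in Z}f(a)=\sum_QX_Q,\qquad
X_Q=\sum_Rt_Rf_R-t_Qf_Q.
\]
List the vertices so that each precedes its successors. Then $t_Q$ depends only on
earlier rotations. By Remark~\ref{rem:rotate}, applied to the numbers $f_R-f_Q$ read
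along the word of $Q$, the $X_Q$ are martingale differences with
$|X_Q|\le2\omega_Q$. By Lemma~\ref{lem:omega}, the root and the near nodes contribute
at most $CL$. By the same lemma and Azuma's inequality~\cite{A67}, the sum of the
other $X_Q$ exceeds $sL$ in modulus with probability at most $2\exp(-s^2L/C)$.

Take a $16^{-L}$--dense subset of $K$ with at most $C16^L$ points. If the constant $s$
is large enough, then a single ordering gives $|\sum_QX_Q|\le CL$ for all $x$ in this
subset and all $k\le n\le4^L$. For such $x$, subtract the estimates for $l$ and $k$,
and use $g_x\ge f$ and $\sum_af(a)\ge V$. The resulting inequality extends to all of
$K$, because $|g_x(a)-g_{x'}(a)|\le4^L|x-x'|$.
\end{proof}

The following estimate lets us move the zeros away from $K$.

\begin{lemma}\label{lem:move}
If the zeros of a monic polynomial $P$ of degree at most $n$ are each moved by at
most $\delta=1/(Dn^3)$, then $\|P\|_K$ changes by a factor of at most $6$.
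\end{lemma}
\begin{proof}
We have $|x-a|+\delta\le(1+\frac1n)\max(|x-a|,n\delta)$. The product of these maxima
over the zeros of $P$ is the geometric mean of $|P|$ on the circle $|z-x|=n\delta$.
By (K4), it is at most $2\|P\|_K$ for $x\in K$. So the norm grows by a factor of at
most $6$, and the reverse inequality follows by symmetry.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be piecewise analytic. There is a constant $A$ such that every polynomial $p$
of degree $n\ge2$ with $\|p\|_K=1$ is a product $\ell_1\cdots\ell_n$ of polynomials of
degree one satisfying
\begin{equation}\label{eq:main}
\|\ell_{k+1}\cdots\ell_l\|_K\le n^A\qquad(0\le k<l\le n).
\end{equation}
\end{thm}
\begin{proof}
Let $\delta=1/(Dn^3)$. By (K3), move each zero $a$ by at most $\delta$ to a point
$\tilde a$ with $d(\tilde a)\ge\delta/D$. Proposition~\ref{prop:pot} applies to the
new zeros with $L\le C\log n$. In the resulting order, put $\beta_i=1$ if
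$|\tilde a_i|\le\Lambda$ and $\beta_i=1/|\tilde a_i|$ otherwise. Exponentiating, and
returning to the original zeros by Lemma~\ref{lem:move}, we get
\[
\bigg\|\prod_{k<i\le l}\beta_i(z-a_i)\bigg\|_K
\le36\cdot4^{CL}\,\bigg\|\prod_{i\le n}\beta_i(z-a_i)\bigg\|_K^{(l-k)/n}.
\]
Take $\ell_i=c\beta_i(z-a_i)$, with $c\in\Cpx$ chosen so that the product is $p$.
\end{proof}

We next show that a power of $n$ is needed, and that the usual rule does not achieve
it. In a {\em Leja ordering} of distinct zeros, each $a_{k+1}$, $k\ge1$, maximizes
$|p_k|$ among the unused zeros.

\begin{prop}\label{prop:lower}
Let $K$ be $\Tb$ or $[-1,1]$.
\begin{enumerate}[(i)]
\item For each $n\ge2$ there is a polynomial of degree $n$ all of whose orderings have
amplification at least $n$.
\item For each $m\ge1$ there is a polynomial of degree $3m$, with distinct real zeros,
all of whose Leja orderings have amplification at least $\frac12(27/16)^{m/2}$.
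\end{enumerate}
\end{prop}
\begin{proof}
For~(i), take $z^n-1$ on $\Tb$ and the Chebyshev polynomial on $[-1,1]$. At every
zero $a$, we have $\|z-a\|_K|p'(a)|\ge n\|p\|_K$. Now put $k=1$ in~\eqref{eq:amp}.

For~(ii), take the zeros $-1+j\eta$, $1\le j\le m$, and $1-j\eta$, $1\le j\le2m$. If
$u$ zeros from one cluster have been used, then $|p_k|$ has exact order $\eta^u$ at
the unused zeros of that cluster, as $\eta\to0$. So, for small $\eta$, the first $2m$
zeros of a Leja ordering include $m$ from each cluster. As $\eta\to0$, the quotient
in~\eqref{eq:amp} for $k=2m$ therefore tends to
\[
\bigg(\frac{\|z^2-1\|_K\,\|z-1\|_K}{\|(z-1)^2(z+1)\|_K}\bigg)^m.
\]
This is $(27/16)^m$ on $[-1,1]$ and $(27/16)^{m/2}$ on $\Tb$.
\end{proof}

\section{Applications to cascades}\label{sec:casc}

\begin{remark}
Since $\ell_1\cdots\ell_k=p/(\ell_{k+1}\cdots\ell_n)$, the theorem gives
\[
n^{-A}|p(x)|\le|\ell_1(x)\cdots\ell_k(x)|\le n^A\qquad(x\in K).
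\]
Thus, if $p$ has no zero on $K$, then for every $k$
\[
\frac{\max_K|p_k|}{\min_K|p_k|}\le n^{2A}\,\frac{\max_K|p|}{\min_K|p|}.
\]
The maximum over $k$ of the left side is the quantity $R_{\max}$ by which orderings
are compared in~\cite{BEFJ99}. No ordering can make it smaller than the quotient on
the right.
\end{remark}

A filter with finite impulse response is given by a real polynomial on $\Tb$, and a
cascade realization uses real sections of degree at most two.

\begin{prop}\label{prop:real}
There is an absolute constant $A'$ such that every real polynomial $p$ of degree
$n\ge2$ with $\|p\|_\Tb=1$ is a product $s_1\cdots s_N$ of real polynomials of degree
at most two, with $\|s_{k+1}\cdots s_l\|_\Tb\le n^{A'}$ for all $k<l$.
\end{prop}
\begin{proof}
It is enough to scale and order a modified list of sections, provided the norms of
all corresponding subproducts agree within a factor $n^C$. Indeed, the same order and
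the same positive scalings then work for the original list, after a final rescaling
of one section by a real number of modulus between $n^{-C}$ and $n^C$.

Pair the nonreal zeros with their conjugates. Replace each real zero $b$ with $|b|>1$
by $1/b$, which only multiplies the modulus of its factor on $\Tb$ by a constant. By
Lemma~\ref{lem:move}, we may then assume that the real zeros satisfy
$-1+\delta\le b_1\le b_2\le\cdots\le1-\delta$. Pair $b_{2i-1}$ with $b_{2i}$. For
$z\in\Tb$, the function $b\mapsto\log|z-b|$ has at most two intervals of monotonicity
on $[-1+\delta,1-\delta]$, so its total variation there is at most $2\log(2/\delta)$.
We may therefore replace each $b_{2i-1}$ by $b_{2i}$, and a last unpaired factor by
the constant $1$.

Every nonconstant section now has the form $(z-b)(z-\bar b)$. At $z=e^{i\theta}$, its
modulus is $|1+b^2-2b\cos\theta|$. Apply Theorem~\ref{thm:main} on $[-1,1]$ to the
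normalized product of the polynomials $1+b^2-2bx$. Sections of constant modulus can
be placed anywhere, and if at most one other section remains there is nothing to
prove.
\end{proof}

The next result makes the effect on rounding errors explicit.

\begin{prop}\label{prop:error}
Let $p=\ell_1\cdots\ell_n$ be as in Theorem~\ref{thm:main}, and let $T$ be a normal
matrix with spectrum in $K$. Suppose $\|v_0\|=1$ and
\[
v_k=\ell_k(T)v_{k-1}+\xi_k,\qquad\|\xi_k\|\le u\,\|\ell_k\|_K\|v_{k-1}\|
\qquad(1\le k\le n).
\]
If $2un^{2A+1}\le1$, then $\|v_n-p(T)v_0\|\le2un^{3A+1}$.
\end{prop}
\begin{proof}
We have
\[
v_k-(\ell_1\cdots\ell_k)(T)v_0=\sum_{i\le k}(\ell_{i+1}\cdots\ell_k)(T)\xi_i.
\]
If $\|v_i\|\le2n^A$ for $i<k$, then by~\eqref{eq:main} the right side has norm at most
$2un^{3A+1}\le n^A$. Hence $\|v_k\|\le2n^A$, and the result follows by induction.
\end{proof}

The error model is unchanged by rescaling the factors. So it covers the residual
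recursion of Richardson iteration, whose factors are $1-z/a_k$. In this model,
$O(\log n)$ guard digits suffice for any $n$ step sizes, taken in a suitable order.

\section{Applications to Newton interpolation}\label{sec:newton}

The polynomial interpolating $f$ at distinct nodes $a_1,\ldots,a_n\in K$ has the
Newton form $\sum_kf[a_1,\ldots,a_k]\,p_{k-1}$. Its conditioning depends on the order
of the nodes and can be no better than their Lebesgue constant $\mathcal L$ on $K$.
Good orderings have been studied for particular families, such as Fej\'er
points~\cite{FR89} and equidistant nodes~\cite{CKP19}. The following holds for all
nodes.

\begin{prop}
Let $K$ be piecewise analytic. Any $n\ge2$ distinct nodes in $K$ can be ordered so
that, for all data $f$,
\[
\sum_{k=1}^n|f[a_1,\ldots,a_k]|\,\|p_{k-1}\|_K\le2n^{3A+2}\,\mathcal L\,\max_j|f(a_j)|.
\]
\end{prop}
\begin{proof}
Apply Theorem~\ref{thm:main} to a polynomial $p$ of degree $n$ and norm $1$ vanishing
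at the nodes. The coefficient of $f(a_j)$ in the $k$th Newton term, for $j\le k$, is
\[
\frac{p_{k-1}(z)}{p_k'(a_j)}
=\frac{\ell_k'\cdot(\ell_1\cdots\ell_{k-1})(z)\cdot(\ell_{k+1}\cdots\ell_n)(a_j)}{p'(a_j)}.
\]
Here $|\ell_k'|\le2n^A/\diam K$. The Lagrange polynomial $p/((z-a_j)p'(a_j))$ has norm
at most $\mathcal L$, so $1/|p'(a_j)|\le\mathcal L\diam K$. Thus each of these at most
$n^2$ coefficients has norm at most $2n^{3A}\mathcal L$.
\end{proof}

We close with two points that our methods leave open.

\begin{ques}
On the circle, can the amplification always be made $O(n)$? Does
Theorem~\ref{thm:main} hold for every nondegenerate continuum $K$, or at least for
every smooth curve?
\end{ques}

The order $n$ would be best possible, by Proposition~\ref{prop:lower}, but our
argument loses a large constant at every scale. As for the second point,
Lemma~\ref{lem:marks} depends on expanding the potential of the distant zeros in a
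convergent power series along $K$, and we have no substitute for this on a curve that
is merely smooth.

\end{document}
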